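\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cly}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\li}{\ensuremath{L_{\infty}}}

\title{Simultaneous deformations and derived brackets\\ via a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fr\'egier and Zambon on $L_\infty$-algebras governing simultaneous deformations. Their proofs rest on Voronov's two theorems on derived brackets. We obtain all three results at once from one elementary identity, and then treat deformations of $L_\infty$-algebras and their morphisms.
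\end{abstract}

\section*{Introduction}

A deformation problem is governed by an $\li$-algebra \cite{LS} when its solutions are the Maurer-Cartan elements of that algebra. For two algebras and a morphism between them, all deformed together, such an $\li$-algebra can be built with operads \cite{FMY}. Fr\'egier and Zambon gave a construction that needs only a graded Lie algebra $L$ and a suitable projection $P$ onto an abelian subalgebra $\ga$. It is the main theorem of \cite{FZalg} (Thm.~3 there), and is proved in \cite[Thm.~3]{FZgeo}.\\

The theorem involves two facts: certain explicit multibrackets on $L[1]\oplus\ga$ and on $\ga$ satisfy the $\li$ relations, and their Maurer-Cartan elements are the desired deformations. Both proofs in \cite{FZgeo}, one by expansion and one by twisting, quote the relations from Voronov, and this is where most of the work lies. Voronov computes the Jacobiators on $\ga$ arity by arity (\cite[Thm.~1]{Vor}, \cite[Thm.~1]{vor2}), and those on $L[1]\oplus\ga$ according to the number of arguments in $L[1]$ \cite[Thm.~2]{vor2}. Later approaches are more general and use more machinery: homotopy transfer and the classification of $\li$-extensions in Bandiera's \cite{Ban}, Verma modules over the enveloping algebra in Bordemann's \cite{Bor}.\\

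In this paper we sum the Maurer-Cartan series \emph{before} checking any relation. The sum is a translate of the map
$$F(x,a)=\Big(-\tfrac12[x,x][1],\;Pe^{[\cdot,a]}x\Big),$$
whose zeros are visibly the deformations. All the $\li$ relations, on both spaces, then amount to one statement: $F$ does not change when its argument is moved infinitesimally in the direction $F$. This is proved by completing a square, in eq.~\eqref{square}. No Jacobiator is computed, no twisting is needed, and no result on derived brackets is quoted.

Several ingredients are borrowed. Encoding multibrackets by their values on equal even arguments is standard, and we follow \cite[\S2]{Vor}. The summation of the series is the one in \cite{FZgeo}. That the structures being deformed enter only through a translation is the point of the twisting argument there, which extends a remark of Fiorenza. For fixed $x$, our identity is an exponentiated form of the computation in \cite[Thm.~1]{Vor}. Geometrically, $L$ acts on $\ga$ by formal vector fields and $L[1]\oplus\ga$ is the associated extension, see \cite{vor2,Ban,MZ}. Our contribution is to let $x$ and $a$ move together and to verify the identity on the closed formula, which removes the need for the intermediate results.\\

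\noindent\textbf{Outline of the paper.}

\noindent In \S\ref{sec:main} we set up generating functions and derived brackets, and prove the main theorem (Thm.~\ref{machine}). In \S\ref{sec:Lie} we use the same language to shorten the proof of its principal application in \cite{FZalg}, to $\li$-algebras and their morphisms.

\section{Derived brackets and their Maurer-Cartan map}\label{sec:main}

The ground field $\KK$ has characteristic zero. We fix the language in \S\ref{sec:back} and write down the multibrackets in \S\ref{sec:br}. The proof is in \S\ref{sec:heart}, and the routine check that the series converge is in \S\ref{sec:conv}.

\subsection{Background on $L_\infty$-algebras and generating functions}\label{sec:back}

A \emph{family} of degree $k$ on a graded vector space $W$ is a sequence $X=(X_n)_{n\ge0}$ of graded symmetric maps $X_n\colon W^{\otimes n}\to W$ of degree $k$. Families are composed by
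$$(X\circ Y)_n(v_1,\dots,v_n):=\sum_{i=0}^n\sum_{\sigma}\pm X_{n-i+1}\big(Y_i(v_{\sigma(1)},\dots,v_{\sigma(i)}),v_{\sigma(i+1)},\dots,v_{\sigma(n)}\big),$$
where $\sigma$ runs over the $(i,n-i)$-unshuffles and $\pm$ is its Koszul sign. The \emph{generating function} of $X$ is the series, in a variable $w$ of degree $0$,
$$X(w):=\sum_{n\ge0}\frac1{n!}X_n(w,\dots,w).$$

\begin{df}
A degree $1$ family $m$ makes $W$ a \emph{curved $\li[1]$-algebra} if $m\circ m=0$, and an \emph{$\li[1]$-algebra} if moreover $m_0=0$. For any degree $1$ family $m$, we write $MC(W)$ for the set of $w\in W_0$ at which $m(w)$ converges to $0$.
\end{df}

To have enough elements of degree $0$ we extend scalars. Throughout, $R$ is a graded commutative algebra on finitely many homogeneous generators $t_i$, subject only to $t_i^2=0$, and $R_+$ is the ideal they generate. Multilinear maps, including Lie brackets, are extended with the scalars on the right:
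\begin{equation}\label{signs}
X_n(v_1r_1,\dots,v_nr_n):=(-1)^{\sum_{i<j}|r_i||v_j|}X_n(v_1,\dots,v_n)\,r_1\cdots r_n.
\end{equation}
This extension preserves graded symmetry and commutes with $\circ$. A \emph{point} of $W$ is an element $w\in(W\otimes R_+)_0$, for some $R$. At a point, $X(w)$ is a finite sum.

\begin{lem}\label{dict}
Let $X,Y$ be families on $W$.
\begin{itemize}
\item[1)] $X$ is determined by its values $X(w)$ at points.
\item[2)] If $w$ is a point and $\eps$ is a new generator of degree $-|Y|$, then
$$X\big(w+Y(w)\eps\big)=X(w)+(X\circ Y)(w)\,\eps.$$
\end{itemize}
In particular, a degree $1$ family $m$ satisfies $m\circ m=0$ if and only if
\begin{equation}\label{inv}
m\big(w+m(w)\eps\big)=m(w)\qquad\text{at all points $w$, where $|\eps|=-1$.}
\end{equation}
\end{lem}

\begin{proof}
1) Take $w=v_1t_1+\dots+v_nt_n$ with $|t_i|=-|v_i|$. The coefficient of $t_1\cdots t_n$ in $X(w)$ is $\pm X_n(v_1,\dots,v_n)$.

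2) As $\eps^2=0$, the left hand side is
$$X(w)+\sum_{i,j\ge0}\frac1{i!\,j!}X_{j+1}\big(Y_i(w,\dots,w),w,\dots,w\big)\,\eps.$$
So is the right hand side, because there are $\frac{(i+j)!}{i!\,j!}$ unshuffles of type $(i,j)$ and $w$ has degree $0$.
\end{proof}

\subsection{V-data and Voronov's multibrackets}\label{sec:br}

\begin{df}[\cite{FZalg}]
A \emph{V-data} $(L,\ga,P,\Delta)$ consists of a graded Lie algebra $L$, an abelian subalgebra $\ga$, a projection $P\colon L\to\ga$ such that $\ker P$ is a subalgebra, and $\Delta\in(\ker P)_1$ with $[\Delta,\Delta]=0$. It is \emph{filtered} if $L$ has a filtration $L=\cF^{-1}L\supset\cF^0L\supset\cdots$ by graded subspaces, complete in each degree, such that
$$[\cF^iL,\cF^jL]\subset\cF^{i+j}L,\qquad \ga_0\subset\cF^1L,\qquad P(\cF^iL)\subset\cF^iL.$$
\end{df}

Fix a filtered V-data. For $a\in(\ga\otimes R)_0$ let $E_a:=e^{[\cdot,a]}$, acting on $L\otimes R$. The operators $[\cdot,a]$ are derivations, and they commute because $\ga$ is abelian. Hence
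\begin{equation}\label{exp}
E_a[x,y]=[E_ax,E_ay],\qquad E_{a+a'}=E_aE_{a'}.
\end{equation}
For $\Phi\in\ga_0$ we put $P_\Phi:=PE_\Phi\colon L\to\ga$.

\begin{nota}
For $\Delta'\in L_1$, we denote by $\ga^P_{\Delta'}$ the space $\ga$ with the multibrackets
$$\{a_1,\dots,a_n\}=P[\dots[\Delta',a_1],\dots,a_n]\qquad(n\ge0).$$
For $\Phi\in\ga_0$, we denote by $(L[1]\oplus\ga)^{P_\Phi}_\Delta$ the space $L[1]\oplus\ga$, where $|x[1]|=|x|-1$, with the multibrackets
\begin{equation}\label{brackets}
\begin{aligned}
\{(x[1],a)\}&=\big(-[\Delta,x][1],\;P_\Phi(x+[\Delta,a])\big),\\
\{x[1],y[1]\}&=(-1)^{|x|}[x,y][1],\\
\{x[1],a_1,\dots,a_n\}&=P_\Phi[\dots[x,a_1],\dots,a_n]&&(n\ge1),\\
\{a_1,\dots,a_n\}&=P_\Phi[\dots[\Delta,a_1],\dots,a_n]&&(n\ge2).
\end{aligned}
\end{equation}
Those not obtained from \eqref{brackets} by graded symmetry are zero.
\end{nota}

Since $\ga$ is abelian, both are graded symmetric families of degree $1$. We do not assume that they satisfy any relation. The generating function of $\ga^P_{\Delta'}$ is $a\mapsto PE_a\Delta'$, so
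\begin{equation}\label{MCa}
a\in MC(\ga^P_{\Delta'})\quad\Leftrightarrow\quad PE_a\Delta'=0.
\end{equation}
With the convention $(xr)[1]=x[1]r$, formulas \eqref{brackets} hold unchanged over $R$. The shift affects the sign in \eqref{signs} only for $\{x[1]r,y[1]r'\}$, where it contributes the factor $(-1)^{|r|}$ that turns $(-1)^{|x|}$ into $(-1)^{|xr|}$.

\subsection{The main theorem}\label{sec:heart}

The following is \cite[Thm.~3]{FZalg}, together with the statements on which it relies there.\footnote{As in that theorem, $\tilde\Delta$ is arbitrary: it is not required to lie in $\cF^1L$.}

\begin{thm}\label{machine}
Let $(L,\ga,P,\Delta)$ be a filtered V-data and $\Phi\in MC(\ga^P_\Delta)$.
\begin{itemize}
\item[1)] $(L[1]\oplus\ga)^{P_\Phi}_\Delta$ is an $\li[1]$-algebra.
\item[2)] For all $\tilde\Delta\in L_1$ and $\tilde\Phi\in\ga_0$,
$$\begin{cases}[\Delta+\tilde\Delta,\Delta+\tilde\Delta]=0\\ \Phi+\tilde\Phi\in MC(\ga^P_{\Delta+\tilde\Delta})\end{cases}
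\Leftrightarrow\quad(\tilde\Delta[1],\tilde\Phi)\in MC\big((L[1]\oplus\ga)^{P_\Phi}_\Delta\big).$$
\item[3)] Whenever $[\Delta+\tilde\Delta,\Delta+\tilde\Delta]=0$, the space $\ga^P_{\Delta+\tilde\Delta}$ is a curved $\li[1]$-algebra. It is an $\li[1]$-algebra if and only if $\tilde\Delta\in\ker P$.
\end{itemize}
\end{thm}

For $x\in(L\otimes R)_1$ and $a\in(\ga\otimes R)_0$, define the \emph{Maurer-Cartan map}
$$F(x,a):=\Big(-\tfrac12[x,x][1],\;PE_ax\Big).$$
It involves neither $\Delta$ nor $\Phi$.

\begin{lem}\label{key}
If $F(x,a)=(c[1],b)$ and $\eps$ is a new generator of degree $-1$, then
$$F(x+c\eps,\,a+b\eps)=F(x,a).$$
\end{lem}

\begin{proof}
The Jacobi identity gives $[x,c]=0$, so the first components agree. Put $y:=E_ax$. Then $b=Py$, and $E_ac=-\frac12[y,y]$ by \eqref{exp}. Since $\eps^2=0$, $y$ and $b$ are odd, and $[b,b]=0$, we have
\begin{equation}\label{square}
\begin{aligned}
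E_{a+b\eps}(x+c\eps)&=E_{b\eps}\big(y-\tfrac12[y,y]\eps\big)\\
&=y+\big([y,b]-\tfrac12[y,y]\big)\eps\;=\;y-\tfrac12[y-b,y-b]\,\eps.
\end{aligned}
\end{equation}
Now $y-b$ lies in the subalgebra $\ker P\otimes R$, so $P$ sends \eqref{square} to $Py=b$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{machine}]
Let $m$ be the family \eqref{brackets}, and let $w=(x[1],a)$ have degree $0$, with coefficients in $\KK$ or in any $R$. The $L[1]$-component of $m(w)$ is $\big(-[\Delta,x]-\frac12[x,x]\big)[1]$. Its $\ga$-component is
$$P_\Phi\sum_{n\ge1}\frac1{n!}\Big(n\,[\cdot,a]^{n-1}x+[\cdot,a]^n\Delta\Big)=P_\Phi E_a(\Delta+x)-P_\Phi\Delta.$$
We have $[\Delta,\Delta]=0$, and $P_\Phi\Delta=0$ by \eqref{MCa}. Therefore
\begin{equation}\label{translate}
m(x[1],a)=F(\Delta+x,\,\Phi+a).
\end{equation}

1) By \eqref{translate}, condition \eqref{inv} is Lemma~\ref{key} at $(\Delta+x,\Phi+a)$. Also $m_0=0$ by definition.

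2) By \eqref{MCa}, the left hand side says $F(\Delta+\tilde\Delta,\Phi+\tilde\Phi)=0$. By \eqref{translate}, so does the right hand side.

3) Apply Lemma~\ref{key} with $x=\Delta+\tilde\Delta$. Then $c=0$, and the second component of the lemma is condition \eqref{inv} for the generating function $a\mapsto PE_ax$ of $\ga^P_x$. The bracket with no arguments is $Px=P\tilde\Delta$.
\end{proof}

\begin{rem}
Eq.~\eqref{square} also explains the result. In the coordinates $k:=y-b$, $b$ and $a$, the displacement of Lemma~\ref{key} reads
$$(k,b,a)\mapsto\big(k-\tfrac12[k,k]\eps,\;b,\;a+b\eps\big).$$
This is the Chevalley-Eilenberg differential of $\ker P$ together with the de Rham differential of $\ga$.
\end{rem}

\subsection{Convergence of the series}\label{sec:conv}

Suppose $R$ has $r$ generators, and consider a product of $n\ge r$ operators $[\cdot,a]$ with $a\in(\ga\otimes R)_0$. Each factor is the sum of a part with $a\in\ga_0$, which raises the filtration degree, and a part with coefficients in $R_+$. All these parts commute, and $R_+^{r+1}=0$. So the product maps $L\otimes R$ into $\cF^{n-r-1}L\otimes R$.

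As $R$ is finite dimensional, $L\otimes R$ is complete in each degree. Hence $E_a$ converges, and the double series that give \eqref{exp} may be rearranged. The maps $P$ and $P_\Phi$ preserve the filtration, so they commute with these sums. This justifies \eqref{MCa} and \eqref{translate}, and shows that both generating functions converge at every element of degree $0$.

\begin{rem}
When $\Phi=0$, the proofs of 1) and 3) involve only finite sums and need no filtration. They thus prove Voronov's theorems as stated in \cite[Thms.~1 and 2]{FZalg}. The version of \cite{vor2}, with a degree $1$ derivation $D$ such that $D^2=0$ and $D(\ker P)\subset\ker P$, follows too. Adjoin to $L$ an element $\Delta$ with $[\Delta,\cdot]=D$ on $L$, $[\Delta,\Delta]=0$ and $P\Delta=0$, and note that the original $L[1]\oplus\ga$ is closed under \eqref{brackets}.
\end{rem}

\section{Application to $L_\infty$-algebra morphisms}\label{sec:Lie}

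We now recover the results of \cite[\S2.4]{FZalg}, using the V-data introduced there. Generating functions replace the computations with coderivations.

Let $U,V$ be graded vector spaces, and let $L$ be the graded space of families $X$ on $U\oplus V$ with $X_0=0$. We use the classical fact that
$$[X,Y]:=X\circ Y-(-1)^{|X||Y|}Y\circ X$$
is a graded Lie bracket, namely the commutator of coderivations \cite{AMM}. Families on $U$ or on $V$ are extended by zero to $U\oplus V$. Let $\ga\subset L$ consist of the $V$-valued families that vanish as soon as one argument lies in $V$. Let $P\colon L\to\ga$ restrict the arguments to $U$ and project the values to $V$.

\begin{lem}\label{Vmor}
Let $\mu,\nu\in L_1$ be families on $U$ and on $V$ respectively, and $\Delta:=\mu+\nu$. Then $[\Delta,\Delta]=0$ if and only if $\mu$ and $\nu$ are $\li[1]$-structures. In that case $(L,\ga,P,\Delta)$ is a filtered V-data.
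\end{lem}

\begin{proof}
We have $\mu\circ\nu=\nu\circ\mu=0$, so $\frac12[\Delta,\Delta]=\mu\circ\mu+\nu\circ\nu$. The two terms take values in $U$ and in $V$ respectively, which gives the first claim. The product $\circ$ vanishes on $\ga$. The space $\ker P$ consists of the families sending tuples from $U$ into $U$, so it is closed under $\circ$ and contains $\Delta$.

Give a component with exactly $q$ arguments in $U$ the weight $q$ if it is $V$-valued, and $q-1$ if it is $U$-valued. Each $L_k$ is the direct product of its weight spaces, $\circ$ adds weights, $P$ preserves them, and $\ga$ has weights $\ge1$. So we can let $\cF^nL$ be the part of weight $\ge n$.
\end{proof}

Recall that $\Phi\in\ga_0$ is an \emph{$\li[1]$-morphism} from $(U,\mu)$ to $(V,\nu)$ if, for all $s\ge1$ and $u_1,\dots,u_s\in U$,
$$(\Phi\circ\mu)_s(u_1,\dots,u_s)=\sum_{n\ge1}\frac1{n!}\sum_{I_1\amalg\dots\amalg I_n}\pm\,\nu_n\big(\Phi_{|I_1|}(u_{I_1}),\dots,\Phi_{|I_n|}(u_{I_n})\big).$$
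The inner sum runs over the ordered partitions of $\{1,\dots,s\}$ into nonempty sets, with Koszul signs. There are $s!/(i_1!\cdots i_n!)$ of them with block sizes $i_1,\dots,i_n$. So by Lemma~\ref{dict}~1) the condition is equivalent to
\begin{equation}\label{mor}
(\Phi\circ\mu)(u)=\nu(\Phi(u))\qquad\text{at all points $u$ of $U$.}
\end{equation}

\begin{prop}\label{carac}
Let $\mu,\nu$ be $\li[1]$-structures on $U,V$. Then $MC(\ga^P_{\mu+\nu})$ is the set of $\li[1]$-morphisms from $(U,\mu)$ to $(V,\nu)$.
\end{prop}

\begin{proof}
Let $\Phi\in\ga_0$. Since $\mu\circ\Phi=0$, we have $[\mu,\Phi]=-\Phi\circ\mu$. This lies in the abelian algebra $\ga$, so $PE_\Phi\mu=-\Phi\circ\mu$.

If $X$ is $V$-valued, then $\Phi\circ X=0$, so $[X,\Phi]=X\circ\Phi$ is again $V$-valued. By Lemma~\ref{dict}~2), its value at a point $u+v$ is the derivative of $X(u+v)$ with respect to $v$ in the direction $\Phi(u)$. Starting from $\nu(u+v)=\nu(v)$, induction gives
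$$\big([\cdot,\Phi]^n\nu\big)(u+v)=\sum_{j\ge0}\frac1{j!}\,\nu_{n+j}\big(\underbrace{\Phi(u),\dots,\Phi(u)}_{n},\underbrace{v,\dots,v}_{j}\big).$$
Setting $v=0$, dividing by $n!$ and summing, we get $(PE_\Phi\nu)(u)=\nu(\Phi(u))$. Hence
$$\big(PE_\Phi(\mu+\nu)\big)(u)=\nu(\Phi(u))-(\Phi\circ\mu)(u),$$
and we conclude by \eqref{MCa}, \eqref{mor} and Lemma~\ref{dict}~1).
\end{proof}

Apply Lemma~\ref{Vmor} and Prop.~\ref{carac} to both the original and the deformed structures. Thm.~\ref{machine} then gives:

\begin{cly}
Let $\Phi\colon(U,\mu)\to(V,\nu)$ be an $\li[1]$-morphism and $\Delta=\mu+\nu$. For all $\tilde\Phi\in\ga_0$ and all families $\tilde\mu,\tilde\nu\in L_1$ on $U$ and $V$ respectively,
\begin{align*}
&\begin{cases}\mu+\tilde\mu\text{ and }\nu+\tilde\nu\text{ are $\li[1]$-structures}\\
\Phi+\tilde\Phi\text{ is an $\li[1]$-morphism between them}\end{cases}\\
\Leftrightarrow\;\;&\big((\tilde\mu+\tilde\nu)[1],\tilde\Phi\big)\in MC\big((L[1]\oplus\ga)^{P_\Phi}_\Delta\big).
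\end{align*}
In particular, deformations of $\Phi$ alone are governed by the $\li[1]$-subalgebra $\ga$ of $(L[1]\oplus\ga)^{P_\Phi}_\Delta$.
\end{cly}

\begin{rem}
If $U$ and $V$ are concentrated in degree $-1$, then $\mu,\nu$ are shifted Lie brackets and $\Phi$ is a linear map. The corollary then describes the simultaneous deformations of two Lie algebras and a morphism, as in \cite{FMY} and \cite[\S2.1]{FZalg}.
\end{rem}

\end{document}
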